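\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, slashed, enumerate, hyperref}
\usepackage[text={6in,8.5in},centering,letterpaper]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\tR}{\tilde{\mathbb{R}}}
\newcommand{\tC}{\tilde{\mathbb{C}}}
\newcommand{\tK}{\tilde{K}}
\newcommand{\II}{\mathfrak{I}}
\newcommand{\pin}{\operatorname{Pin}(2)}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\hyp}{\bigl(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\bigr)}

\begin{document}

\title[The 10/8 inequality with boundary]{A short proof of the 10/8 inequality for spin four-manifolds with boundary}
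\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Manolescu's inequalities for spin cobordisms between homology $3$-spheres. His invariant $\kappa$ is recovered from the jump in the trace of $j \in \pin$ between the two fixed points of the Seiberg--Witten Conley index. Both the inequalities and the invariance of $\kappa$ then follow by pulling back vector bundles. We also show that the existence of some invariant satisfying the same inequalities can be proved without Floer theory.
\end{abstract}

\maketitle

\section{Introduction}

Given a compact, smooth, spin four-manifold $W$, set
\[ p = -\sigma(W)/8, \qquad q = b_2^+(W), \]
where $\sigma$ is the signature. Suppose first that $W$ is closed and $p \geq 0$. Donaldson's theorem \cite{Donaldson} excludes the case $q = 0 < p$. For $q>0$ the intersection form is $p(-E_8) \oplus q\hyp$. Matsumoto \cite{Matsumoto} conjectured that then $q \geq 3p/2$, and Furuta \cite{Furuta} proved that $q \geq p+1$; see \cite{HLSX} for improvements of the additive constant.

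When the boundary of $W$ consists of homology spheres, such bounds need a correction term from each boundary component. For definite forms, a term of this kind was found by Fr{\o}yshov \cite{Froyshov}. The indefinite case was treated by Manolescu \cite{Man14} and, independently, by Furuta and Li \cite{FurutaLi}. Lin \cite{Lin} refined their bounds using KO-theory, and the resulting invariants are computed for large families of plumbed manifolds in \cite{DSS, Hakamada}.

Our aim is to simplify the proof of the main theorem of \cite{Man14}. Throughout, homology spheres are integral, oriented and three-dimensional, and four-manifolds are compact and smooth.

\begin{theorem}[Manolescu]
\label{thm:main}
There is an integer-valued invariant $\kappa$ of homology spheres such that:
\begin{enumerate}[(i)]
\item $\kappa(Y)$ is congruent modulo $2$ to the Rokhlin invariant $\mu(Y)$;
\item every negative-definite spin cobordism $W$ from $Y_0$ to $Y_1$ satisfies
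\[ \kappa(Y_1) \geq \kappa(Y_0) + \tfrac18 b_2(W); \]
\item every spin cobordism $W$ from $Y_0$ to $Y_1$, with $p=-\sigma(W)/8$ and $q=b_2^+(W)$, satisfies
\[ \kappa(Y_1) + q \geq \kappa(Y_0) + p - 1. \]
\end{enumerate}
\end{theorem}

In \cite{Man14}, part (iii) is phrased for the form $p(-E_8) \oplus q\hyp$. For $p \geq 0$ this is the same statement. For $p<0$ one has to read $q$ as $b_2^+(W)$, as we do, because the other reading is false; see Remark~\ref{rem:sign}.

Here is the idea of the proof. Finite dimensional approximation of the Seiberg--Witten flow on $Y$ yields a Conley index, which is a space acted on by $G=\pin$. It has exactly two fixed points: the reducible solution $0$ and the basepoint $\infty$. Let $\Delta$ be the greatest common divisor of the integers
\[ \tr(j \mid E_0) - \tr(j \mid E_\infty), \]
as $E$ ranges over the complex $G$-vector bundles on this space. Up to a dimension shift, $\kappa(Y)$ is $2\log_2 \Delta$. A cobordism induces a map that preserves both fixed points. Since bundles pull back, one $\Delta$ divides the other. This divisibility gives (ii) and (iii) at once, and for a product cobordism it shows that $\kappa$ is independent of the metric.

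The invariant obtained in this way is Manolescu's (Proposition~\ref{prop:same}), so the known computations apply to it. One further observation gives his sharper bound for Floer $K_G$-split homology spheres, whose definition is recalled in Section~\ref{sec:split}.

\begin{theorem}[Manolescu]
\label{thm:split}
In Theorem~\ref{thm:main}(iii), assume that $q>0$ and that $Y_0$ is Floer $K_G$-split. Then
\[ \kappa(Y_1) + q \geq \kappa(Y_0) + p + 1. \]
\end{theorem}

\begin{corollary}[Manolescu]
\label{cor:one}
If a spin four-manifold with $q>0$ is bounded by a homology sphere $Y$, then $q \geq p+1-\kappa(Y)$.
\end{corollary}

Let us compare the two proofs. The gauge-theoretic input is the same, namely the Conley indices and cobordism maps of \cite{Man03, Man16, Khandhawit}. The difference lies in what is done with them. In \cite{Man14}, and in the later treatments known to us, K-theory classes are restricted to the $S^1$-fixed sphere. That sphere changes under a cobordism, so one needs separate comparison lemmas according to whether its dimension grows. We restrict to the point $0$, which does not change. As a result, the whole algebraic topology behind Theorem~\ref{thm:main} is Lemma~\ref{lem:key}, which uses only Bott periodicity. We do not need the ring structure of $R(G)$, exact sequences, the nilpotence of the augmentation ideal, or any freeness or cell structure on the Conley index. Nor do we need spectrum classes, or a continuation argument for changes of metric.

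Several ingredients come from earlier work. Evaluating characters at $j$ is Bryan's device \cite{Bryan}, based on tom Dieck's character formula for maps between representation spheres; $\Delta$ carries it over to other spaces. Restriction to the $G$-fixed set occurs as a step in the proof of \cite[Lemma 3.10]{Man14}. Lin \cite{Lin} defines his invariants by mapping the KO-theory of the $S^1$-fixed sphere to $\Z$ and taking the generator of an image, and this is the closest precedent for our definition. The restriction to $S^1$ in the proof of Theorem~\ref{thm:split} follows \cite{Bryan} and \cite[Lemmas 3.10 and 3.11]{Man14}.

Finally, if one asks only for the existence statement in Theorem~\ref{thm:main}, and not for Manolescu's particular invariant, Floer theory can be avoided altogether. We show this in Section~\ref{sec:fill}, by combining Lemma~\ref{lem:key} with a construction of Bohr and Lee \cite{BohrLee}.

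\section{Equivariant K-theory}

\subsection{Background}
Let $\Gamma$ be a compact Lie group, with complex representation ring $R(\Gamma)$. For a compact pointed $\Gamma$-space $X$, we write $\tK_\Gamma(X)$ for the group of virtual complex $\Gamma$-bundles whose restriction to the basepoint is zero. The one-point compactification of a representation $U$ is denoted $U^+$, and is based at $\infty$. We use one theorem about these groups, equivariant Bott periodicity.

\begin{fact}[\cite{Atiyah, Segal}]
\label{fact:bott}
Every complex representation $U$ has a Bott class $\beta_U \in \tK_\Gamma(U^+)$, compatible with restriction to closed subgroups. For every $X$, multiplication by $\beta_U$ is an isomorphism $\tK_\Gamma(X) \to \tK_\Gamma(U^+ \wedge X)$. The restriction of $\beta_U$ to the origin is $\lambda_{-1}(U) = \sum_i (-1)^i [\Lambda^i U]$.
\end{fact}

\subsection{The trace of $j$}
Let $G = \pin = S^1 \cup jS^1 \subset \HH$. The group $G$ acts on $\HH$ by left multiplication, and on a real line $\tR$ through $G/S^1=\{\pm1\}$. Both $\HH$ and $\tC = \tR^2$ are complex representations.

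For $r \in R(G)$, let $\tau(r)$ be the value of its character at $j$. The element $j$ has order four and is conjugate to its inverse. Its eigenvalues in any representation therefore lie in $\{\pm 1, \pm i\}$, with $i$ and $-i$ occurring equally often. Hence $\tau: R(G) \to \Z$ is a ring homomorphism, and
\begin{equation}
\label{eq:parity}
\tau(r) \equiv \dim r \pmod 2.
\end{equation}
On $\tC$ the eigenvalue of $j$ is $-1$, and on $\HH$ its eigenvalues are $\pm i$. Thus
\begin{equation}
\label{eq:det}
\tau(\lambda_{-1}(U)) = \det(1-j \mid U) = 2^{a+b} \quad \text{for } U = \tC^a \oplus \HH^b.
\end{equation}

\section{The equivariant K-theory of marked spaces}

\subsection{A numerical invariant}
By a \emph{marked space} we mean a compact Hausdorff $G$-space with exactly two fixed points, labelled $0$ and $\infty$; the latter is the basepoint. A \emph{marked map} is a $G$-map that preserves both points. A based $G$-map between marked spaces is marked as soon as it is a homotopy equivalence on the $G$-fixed sets. If $X$ is marked, then so is
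\[ \Sigma^{a,b} X = (\tR^a \oplus \HH^b)^+ \wedge X, \qquad a,b \geq 0. \]

\begin{definition}
For a marked space $X$, let $\Delta(X) \geq 0$ be the generator of the subgroup
\[ \{ \tau(x|_0) \mid x \in \tK_G(X) \} \subseteq \Z. \]
\end{definition}

For instance, $\Delta(S^0)=1$.

\begin{lemma}
\label{lem:key}
Let $X$ and $X'$ be marked spaces.
\begin{enumerate}[(a)]
\item If there is a marked map $f: X \to X'$, then $\Delta(X)$ divides $\Delta(X')$. In particular, $\Delta$ is invariant under based $G$-homotopy equivalence.
\item We have $\Delta(\Sigma^{2a,b}X) = 2^{a+b}\Delta(X)$.
\item If $0$ has an invariant open neighborhood $O \subseteq X - \{\infty\}$ that is $G$-homeomorphic to some $\tR^a \oplus \HH^b$, then $\Delta(X)$ is a power of $2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $x \in \tK_G(X')$, the class $f^*x$ lies in $\tK_G(X)$, and $(f^*x)|_0 = x|_0$.

(b) Let $U = \tC^a \oplus \HH^b$. By Fact~\ref{fact:bott}, the elements of $\tK_G(\Sigma^{2a,b}X)$ are the products $\beta_U x$ with $x \in \tK_G(X)$. By \eqref{eq:det}, we have $\tau((\beta_U x)|_0) = 2^{a+b}\tau(x|_0)$.

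(c) Collapsing the complement of $O$ gives a marked map $X \to O^+ \cong \Sigma^{a,b}S^0 \subseteq \Sigma^{2a,b}S^0$. By (a) and (b), $\Delta(X)$ divides $2^{a+b}$.
\end{proof}

\subsection{An example}
The following calculation is not needed later, but it shows how $\Delta$ is computed in practice.

\begin{example}
Let $Z$ be a nonempty, closed, invariant subset of the unit sphere in $\HH$, and let $\tilde Z \subseteq \HH^+$ be the union of the closed rays from $0$ to $\infty$ through points of $Z$. Lemma~\ref{lem:key} shows that $\Delta(\tilde Z)$ divides $\Delta(\HH^+)=2$. Since $\tilde Z$ is connected, every reduced class has dimension zero at $0$, so $\Delta(\tilde Z)$ is even by \eqref{eq:parity}. Hence $\Delta(\tilde Z)=2$. This covers both of the spaces $\tilde G$ and $\tilde T$ that enter the calculations for Brieskorn spheres in \cite{Man14}.
\end{example}

\section{The invariant $\kappa$}

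\subsection{Finite dimensional approximation}
We summarize what we need from \cite{Man03} and \cite[Section 3]{Man16}. Fix a metric $g$ on a homology sphere $Y$, and let $\mathbb{S}$ be the spinor bundle. The group $G$ acts on the Coulomb slice $V = i\ker d^* \oplus \Gamma(\mathbb{S})$, commuting with the operator $*d \oplus \slashed{\partial}$. Write $V^{\nu}_{\lambda}$ for the sum of the eigenspaces of this operator with eigenvalues in $(\lambda,\nu]$. It is a finite sum of copies of $\tR$ and $\HH$. Define $s_\nu$ and $h_\nu$ by
\[ V^0_{-\nu} \cong \tR^{s_\nu} \oplus \HH^{h_\nu}. \]

For large $\nu$, the Seiberg--Witten flow has a $G$-equivariant approximation on $V^\nu_{-\nu}$. The trajectories that remain in a fixed large ball form an isolated invariant set, which contains the origin. The Conley index of this set is a quotient $I_\nu = N/L$. Here $L \subseteq N$ are compact $G$-invariant subsets of $V^\nu_{-\nu}$, and the isolated invariant set lies in the interior of $N-L$.

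\begin{fact}[\cite{Man03, Man16}]
\label{fact:conley}
Up to based $G$-homotopy equivalence, $I_\nu$ depends only on $Y$, $g$ and $\nu$. For $\nu'>\nu \gg 0$, we have $I_{\nu'} \simeq (V^{-\nu}_{-\nu'})^+ \wedge I_\nu$.
\end{fact}

We also need the correction term
\[ n(Y,g) = \operatorname{ind}_\C \slashed{D}(M) + \sigma(M)/8. \]
In this formula $M$ is any spin four-manifold bounded by $(Y,g)$, and the Dirac operator has Atiyah--Patodi--Singer boundary conditions. The operator is quaternionic, so its complex index is even. Therefore $n(Y,g)$ is an integer congruent to $\mu(Y)$ modulo $2$.

\subsection{Definition of $\kappa$}
A \emph{model} for $(Y,g)$ is a space $X = \Sigma^{a,b}I_\nu$, with $\nu$ large and $a,b \geq 0$. Its \emph{level} and \emph{height} are
\[ s(X) = a + s_\nu, \qquad h(X) = 2(b+h_\nu) + n(Y,g). \]
We call a model \emph{even} if its level is even.

The origin is the only $G$-fixed vector of $V^\nu_{-\nu}$, and $N-L$ contains a small open ball around it. Consequently every model is a marked space that satisfies the hypothesis of Lemma~\ref{lem:key}(c). We may thus choose an even model $X$ and define the integer
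\begin{equation}
\label{eq:kappa}
\kappa(Y,g) = 2\log_2 \Delta(X) - s(X) - h(X).
\end{equation}

This does not depend on $X$. Indeed, by Fact~\ref{fact:conley}, a model with cut-off $\nu'>\nu$ is equivalent to a model with cut-off $\nu$ of the same level and height. For fixed $\nu$, any two even models have a common suspension under the operations $\Sigma^{2a,b}$. By Lemma~\ref{lem:key}(b), such an operation adds $2a+2b$ to $2\log_2\Delta$, and it adds the same amount to $s+h$.

\subsection{Cobordisms}
The remaining input is the relative Bauer--Furuta map. It is constructed in \cite[Section 9]{Man03}, with the gauge fixing corrected in \cite{Khandhawit}; for the $\pin$-equivariant form, see \cite[Section 3.6]{Man16}.

\begin{fact}
\label{fact:cob}
Let $W$ be a connected spin cobordism from $Y_0$ to $Y_1$ with $b_1(W)=0$. Give $W$ a metric that is a product near the boundary and restricts to $g_i$ on $Y_i$. For every large $\nu$, there are models $X_i$ for $(Y_i,g_i)$ with cut-off $\nu$, and a based $G$-map $f: X_0 \to X_1$ that is a homotopy equivalence on the $G$-fixed sets, such that
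\[ s(X_1) - s(X_0) = b_2^+(W), \qquad h(X_1) - h(X_0) = \sigma(W)/8. \]
\end{fact}

It is convenient to put
\[ \rho(W) = -\sigma(W)/8 - 2\lceil b_2^+(W)/2 \rceil. \]

\begin{proposition}
\label{prop:cob}
For any spin cobordism $W$ from $Y_0$ to $Y_1$, and any metrics $g_i$ on $Y_i$,
\[ \kappa(Y_1,g_1) \geq \kappa(Y_0,g_0) + \rho(W). \]
\end{proposition}

\begin{proof}
Take the connected sum of the components of $W$. Then do surgery on loops representing a basis of $H_1(W;\Z)/\text{torsion}$, framed so that the spin structure extends. This changes neither the boundary, nor $\sigma$, nor $b_2^+$, so we may assume that Fact~\ref{fact:cob} applies.

Suspend $f$ by $\tR$, if necessary, to make $X_0$ even. If $X_1$ is then odd, replace it by $\Sigma^{1,0}X_1$ and compose $f$ with the inclusion. We now have a marked map $f: X_0 \to X_1$ between even models, whose levels differ by $2\lceil b_2^+(W)/2\rceil$ and whose heights differ by $\sigma(W)/8$. By \eqref{eq:kappa},
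\begin{equation}
\label{eq:ratio}
\kappa(Y_1,g_1) - \kappa(Y_0,g_0) - \rho(W) = 2\log_2 \frac{\Delta(X_1)}{\Delta(X_0)}.
\end{equation}
The right hand side is nonnegative by Lemma~\ref{lem:key}(a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:cob}, applied to $[0,1] \times Y$, gives $\kappa(Y,g_1) \geq \kappa(Y,g_0)$ for any two metrics. Hence $\kappa(Y) := \kappa(Y,g)$ is an invariant of $Y$.

Part (i) holds because \eqref{eq:kappa} gives $\kappa(Y) \equiv h(X) \equiv n(Y,g) \pmod 2$. Parts (ii) and (iii) follow from Proposition~\ref{prop:cob}, since $\rho(W) = b_2(W)/8$ when $W$ is negative-definite, and $\rho(W) \geq p-q-1$ in general.
\end{proof}

\begin{remark}
\label{rem:sign}
The introduction of \cite{Man14} admits forms $p(-E_8) \oplus q\hyp$ with $p<0$, where $p(-E_8)$ stands for $|p|E_8$. Such a form has $b_2^+ = q+8|p|$. It is this number that must appear in (iii): no invariant satisfies both (ii) and the version of (iii) in which $q$ counts hyperbolic summands.

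To see this, consider the manifold $2K3 \,\#\, 2(S^2 \times S^2)$. By the classification of indefinite unimodular forms, its intersection form is $5(-E_8) \oplus E_8$. Freedman and Taylor \cite{FreedmanTaylor} showed that any orthogonal splitting of the form of a closed, simply connected four-manifold is realized by cutting along a homology sphere $Y$. Removing a ball from each piece, we get spin cobordisms from $S^3$ to $Y$ and from $Y$ to $S^3$, with forms $5(-E_8)$ and $E_8$. The first gives $\kappa(Y) \geq \kappa(S^3)+5$ by (ii). The second, read as having $p=-1$ and $q=0$, would give $\kappa(Y) \leq \kappa(S^3)+2$.
\end{remark}

\section{Floer $K_G$-split homology spheres}
\label{sec:split}

\subsection{The original definition of $\kappa$}
The $S^1$-fixed set has played no role so far. We bring it in now, in order to make contact with \cite{Man14}.

\begin{fact}[\cite{Man03, Man16}]
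\label{fact:fixed}
The set $I_\nu^{S^1}$ is based $G$-homotopy equivalent to $(\tR^{s_\nu})^+$. For the round metric $g$ on $S^3$, we have $I_\nu \simeq (V^0_{-\nu})^+$ and $n(S^3,g)=0$.
\end{fact}

Let $w = \lambda_{-1}(\tC)$ and $z = \lambda_{-1}(\HH)$, so that $\tau(w)=\tau(z)=2$. Suppose $X$ is a model of level $2t$. By Facts~\ref{fact:bott} and \ref{fact:fixed}, the $R(G)$-module $\tK_G(X^{S^1})$ is free on a Bott class $\beta$ with $\beta|_0 = w^t$. The image of $\tK_G(X)$ in this module is $\II(X)\beta$, for some ideal $\II(X) \subseteq R(G)$. Manolescu lets $k(X)$ be the least $k \geq 0$ such that $wr = 2^k w$ for some $r \in \II(X)$. His invariant is $2k(X)-h(X)$, where $X$ is the even one among $I_\nu$ and $\Sigma^{1,0}I_\nu$.

\begin{proposition}
\label{prop:same}
For a model $X$ of level $2t$, we have $\Delta(X) = 2^{t+k(X)}$. Hence \eqref{eq:kappa} agrees with Manolescu's invariant.
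\end{proposition}

\begin{proof}
The character of $w$ vanishes on $S^1$, and every element of $jS^1$ is conjugate to $j$. So $wr = \tau(r)w$ for all $r \in R(G)$, and $2^{k(X)}$ is the least power of $2$ in the group $\tau(\II(X))$. Restricting from $X^{S^1}$ to $0$ shows that $2^t \tau(\II(X)) = \Delta(X)\Z$. The claim follows because $\Delta(X)$ is a power of $2$.
\end{proof}

\subsection{The sharper bound}
Following \cite{Man14}, we call $Y$ \emph{Floer $K_G$-split} if, for some metric and all large $\nu$, the even one among $I_\nu$ and $\Sigma^{1,0}I_\nu$ has an ideal of the form $(z^k)$. Fact~\ref{fact:bott} gives
\[ \II(\Sigma^{2a,b}X) = z^b\,\II(X), \]
since $\beta_{\HH^b}$ restricts to $z^b$ on the $S^1$-fixed set of $(\HH^b)^+$. Thus, for that metric, all even models with large cut-off have ideals of this form.

\begin{proof}[Proof of Theorem~\ref{thm:split}]
Choose such a metric on $Y_0$, and let $f: X_0 \to X_1$ be the map of even models from the proof of Proposition~\ref{prop:cob}. Write $s(X_0)=2t$ and $\II(X_0)=(z^k)$, so that $\Delta(X_0)=2^{t+k}$. Given $x \in \tK_G(X_1)$, we have
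\[ (f^*x)|_{X_0^{S^1}} = u z^k \beta \quad \text{for some } u \in R(G). \]

Since $q>0$, the level of $X_1$ exceeds that of $X_0$. The map $X_0^{S^1} \to X_1^{S^1}$ therefore goes from a sphere to a sphere of higher dimension, up to homotopy. It is null-homotopic as a based map of trivial $S^1$-spaces, and so $uz^k\beta$ vanishes in $\tK_{S^1}(X_0^{S^1})$. This group is free on $\beta$ over the domain $R(S^1)=\Z[\theta^{\pm1}]$, in which $z$ becomes $2-\theta-\theta^{-1} \neq 0$. It follows that $u$ restricts to zero on $S^1$. In particular $\dim u=0$, and $\tau(u)$ is even by \eqref{eq:parity}.

We conclude that $\tau(x|_0) = 2^{t+k}\tau(u)$ is always divisible by $2\Delta(X_0)$. In other words, $2\Delta(X_0)$ divides $\Delta(X_1)$. Equation \eqref{eq:ratio} now gives
\[ \kappa(Y_1) - \kappa(Y_0) \geq \rho(W)+2 \geq p-q+1. \qedhere \]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:one}]
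By Fact~\ref{fact:fixed}, an even model for the round sphere is equivalent to $\Sigma^{2t,b}S^0$, where $2t$ is its level and $2b$ its height. This space has $\Delta=2^{t+b}$ and $\II=(z^b)$. Hence $\kappa(S^3)=0$, and $S^3$ is Floer $K_G$-split. Now remove a ball from the four-manifold and use Theorem~\ref{thm:split}.
\end{proof}

\section{Relation to invariants defined by fillings}
\label{sec:fill}

Every homology sphere $Y$ bounds a spin four-manifold, so we can set
\[ \kappa'(Y) = \sup\{ \rho(M) \mid M \text{ spin}, \ \partial M = Y \}. \]
This is the invariant of Bohr and Lee \cite{BohrLee}, rescaled and adjusted for parity. We show that it also satisfies Theorem~\ref{thm:main}. The argument is independent of Sections 4 and \ref{sec:split}, apart from the notation $\rho$ and the surgery step. From gauge theory it needs only the monopole map of a closed manifold.

\begin{fact}[\cite{Furuta, BauerFuruta}]
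\label{fact:closed}
If $M$ is a closed, connected, spin four-manifold with $b_1(M)=0$, then for some $a$ and $b$ there is a marked map
\[ \Sigma^{a,\,b}S^0 \to \Sigma^{a+b_2^+(M),\; b+\sigma(M)/16}S^0. \]
\end{fact}

\begin{proposition}
The invariant $\kappa'$ is finite, and has properties (i)--(iii) of Theorem~\ref{thm:main}.
\end{proposition}

\begin{proof}
First, every closed spin four-manifold $M$ has $\rho(M) \leq 0$. Indeed, after connected sums and surgery we may apply Fact~\ref{fact:closed}. Suspend the map to make $a$ even, and include its target into a further suspension by $\tR$ if $b_2^+(M)$ is odd. Parts (a) and (b) of Lemma~\ref{lem:key} then give $\lceil b_2^+(M)/2\rceil + \sigma(M)/16 \geq 0$, as required.

Next, $\sigma$ and $b_2^+$ are additive under gluing along a homology sphere, so
\[ \rho(M \cup M') \geq \rho(M)+\rho(M'). \]
Taking $M'$ to be a fixed spin filling of $-Y$, we find that $\kappa'(Y) \leq -\rho(M')$. Thus the supremum is a maximum. Property (i) holds because $\rho(M) \equiv \mu(Y) \pmod 2$ for every filling $M$. Finally, let $M$ be a filling of $Y_0$ that attains the maximum, and let $W$ be a spin cobordism from $Y_0$ to $Y_1$. Then
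\[ \kappa'(Y_1) \geq \rho(M \cup W) \geq \kappa'(Y_0)+\rho(W), \]
which contains (ii) and (iii).
\end{proof}

Proposition~\ref{prop:cob} and the equality $\kappa(S^3)=0$ show that $\kappa' \leq \kappa$. The definition of $\kappa'$ involves all fillings of $Y$, whereas $\kappa$ is computed from the Seiberg--Witten flow on $Y$ alone. This is what makes $\kappa$ useful for obstructing fillings, and it is the reason we proved Theorem~\ref{thm:main} for $\kappa$ itself.

\begin{thebibliography}{99}

\bibitem{Atiyah}
M.~F. Atiyah, \emph{Bott periodicity and the index of elliptic operators}, Quart. J. Math. Oxford Ser. (2), \textbf{19} (1968), 113--140.

\bibitem{BauerFuruta}
S.~Bauer and M.~Furuta, \emph{A stable cohomotopy refinement of Seiberg--Witten invariants. I}, Invent. Math., \textbf{155} (2004), 1--19.

\bibitem{BohrLee}
C.~Bohr and R.~Lee, \emph{Homology cobordism and classical knot invariants}, Comment. Math. Helv., \textbf{77} (2002), 363--382.

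\bibitem{Bryan}
J.~Bryan, \emph{Seiberg--Witten theory and $\mathbf{Z}/2^p$ actions on spin $4$-manifolds}, Math. Res. Lett., \textbf{5} (1998), 165--183.

\bibitem{DSS}
I.~Dai, H.~Sasahira, and M.~Stoffregen, \emph{Lattice homology and Seiberg--Witten--Floer spectra}, arXiv:2309.01253.

\bibitem{Donaldson}
S.~K. Donaldson, \emph{The orientation of Yang--Mills moduli spaces and $4$-manifold topology}, J. Differential Geom., \textbf{26} (1987), 397--428.

\bibitem{FreedmanTaylor}
M.~H. Freedman and L.~Taylor, \emph{$\Lambda$-splitting $4$-manifolds}, Topology, \textbf{16} (1977), 181--184.

\bibitem{Froyshov}
K.~A. Fr{\o}yshov, \emph{The Seiberg--Witten equations and four-manifolds with boundary}, Math. Res. Lett., \textbf{3} (1996), 373--390.

\bibitem{Furuta}
M.~Furuta, \emph{Monopole equation and the $\frac{11}{8}$-conjecture}, Math. Res. Lett., \textbf{8} (2001), 279--291.

\bibitem{FurutaLi}
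M.~Furuta and T.-J. Li, \emph{Intersection forms of spin $4$-manifolds with boundary}, preprint (2013), as cited in \cite{Man14, Lin}.

\bibitem{Hakamada}
E.~Hakamada, \emph{On intersection forms of spin $4$-manifolds with AR homology sphere boundary}, arXiv:2609.35931.

\bibitem{HLSX}
M.~J. Hopkins, J.~Lin, X.~D. Shi, and Z.~Xu, \emph{Intersection forms of spin $4$-manifolds and the $\pin$-equivariant Mahowald invariant}, Comm. Amer. Math. Soc., \textbf{2} (2022), 22--132.

\bibitem{Khandhawit}
T.~Khandhawit, \emph{A new gauge slice for the relative Bauer--Furuta invariants}, Geom. Topol., \textbf{19} (2015), 1631--1655.

\bibitem{Lin}
J.~Lin, \emph{$\pin$-equivariant KO-theory and intersection forms of spin $4$-manifolds}, Algebr. Geom. Topol., \textbf{15} (2015), 863--902.

\bibitem{Man03}
C.~Manolescu, \emph{Seiberg--Witten--Floer stable homotopy type of three-manifolds with $b_1=0$}, Geom. Topol., \textbf{7} (2003), 889--932.

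\bibitem{Man14}
C.~Manolescu, \emph{On the intersection forms of spin four-manifolds with boundary}, Math. Ann., \textbf{359} (2014), 695--728. References are to arXiv:1305.4667.

\bibitem{Man16}
C.~Manolescu, \emph{$\pin$-equivariant Seiberg--Witten Floer homology and the triangulation conjecture}, J. Amer. Math. Soc., \textbf{29} (2016), 147--176.

\bibitem{Matsumoto}
Y.~Matsumoto, \emph{On the bounding genus of homology $3$-spheres}, J. Fac. Sci. Univ. Tokyo Sect. IA Math., \textbf{29} (1982), 287--318.

\bibitem{Segal}
G.~Segal, \emph{Equivariant $K$-theory}, Inst. Hautes \'Etudes Sci. Publ. Math., \textbf{34} (1968), 129--151.

\end{thebibliography}

\end{document}
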